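# The Lang–Trotter conjecture on average over arbitrary number fields, in boxes of volume less than $x^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the average Lang–Trotter asymptotic for the degree two primes of an arbitrary number field, unconditionally and for every nonzero trace. The average may be taken over $x^{23/16+\varepsilon}$ Weierstrass equations. We also obtain a second main term and an Erdős–Kac law. The same boxes work for primes of every degree. Over $\mathbb Q$ this breaks the barrier $AB>x^{3/2+\varepsilon}$ of Fouvry–Murty and Baier.

## 1. Introduction

Fix a number field $K$ of degree $n$, a $\mathbb Z$-basis of its ring of integers $\mathcal O$, and an integer $r$. For $\alpha,\beta\in\mathcal O$ let $E=E_{\alpha,\beta}$ be the curve $Y^2=X^3+\alpha X+\beta$, and put
$$\pi_E^{r,f}(x)=\#\{\mathfrak p\nmid 6:\ \mathrm{Nm}\,\mathfrak p\le x,\ \deg\mathfrak p=f,\ E\text{ has good reduction at }\mathfrak p,\ a_{\mathfrak p}(E)=r\}.$$
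This is taken to be $0$ if $E$ is singular.

A *box* is a set $\mathcal B=\mathcal B_1\times\mathcal B_2\subset\mathcal O^2$ in which each $\mathcal B_i$ is, in coordinates, a product of $n$ intervals of integers, called its sides. We write $\mathbb E$ and $\mathbb P$ for mean and probability over $(\alpha,\beta)\in\mathcal B$. The average Lang–Trotter problem is to evaluate $\mathbb E\,\pi_E^{r,f}(x)$ for boxes as small as possible.

### Previous results

The following are the strongest results known to me.

**Degree two.** David and Pappalardi [DP2] treated $\mathbb Q(i)$, and Calkin, Faulkner, James, King and Penniston [CFJKP] treated abelian fields. James and Smith [JS2] proved
$$\mathbb E\,\pi_E^{r,2}(x)=C\log\log x+O(1)$$
for $K/\mathbb Q$ Galois, $r$ odd, and centred boxes with all sides $\gg x^{1/2}$, hence of volume $\gg x^n$. Their theorem is conditional on a Barban–Davenport–Halberstam estimate for the Chebotarev theorem. They remove this condition in two cases:

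- $K$ is a disjoint compositum of a "2-pretentious" field and a field with perfect Galois group;
- the maximal abelian subfield of $K$ ramifies only at primes dividing $2r$.

**Degree one.** For $K=\mathbb Q$ and $|\alpha|\le A$, $|\beta|\le B$, Fouvry and Murty [FM] proved the asymptotic for $r=0$ when $A,B>x^{1/2+\varepsilon}$ and $AB>x^{3/2+\varepsilon}$. Baier [B1], improving on [DP1], obtained this range for all $r$. He later allowed $A,B>x^\varepsilon$ [B2], still with $AB>x^{3/2+\varepsilon}$. For Galois $K$, James and Smith [JS1] need volume greater than $x^{2n-1/2}$.

**Degree $f\ge3$.** The average is bounded when $K/\mathbb Q$ is Galois and all sides are $\gg x^{1/f}$ [JS1].

### New results

Say that $\mathcal B$ has *type $(a,b)$ at $x$* if every side of $\mathcal B_1$ contains at least $x^{a/n}$ integers and every side of $\mathcal B_2$ contains at least $x^{b/n}$. The position of the box is arbitrary. Put
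$$\gamma(s)=\min\{\tfrac18,\ \max\{\tfrac1{16},\,s-\tfrac14\}\}.$$
For $\frac12<a,b<1$ let $s=1-\min(a,b)$ and $t=1-\max(a,b)$. Call $(a,b)$ *admissible* if $s\ge\frac14$ and, for some integer $l\ge2$,
$$2l\left(s+t-\tfrac12\right)<s-\gamma(s)-\max\{0,\tfrac12-lt\}.\tag{1.1}$$
For small $\varepsilon>0$, substitution shows that the following pairs are admissible.

| Shape | $(a,b)$ | $l$ | Volume |
|---|---|---|---|
| cubes | $a=b=\frac{81}{112}+\varepsilon$ | 2 | $x^{81/56+2\varepsilon}$ |
| unequal sides | $(\frac{11}{16}+\varepsilon,\frac34)$ | 2 | $x^{23/16+\varepsilon}$ |
| naive height | $(2\tau,3\tau)$, $\tau=\frac{61}{208}+\varepsilon$ | 4 | $x^{305/208+5\varepsilon}$ |

Moreover, for every point of the segment $a+b=\frac32$, $\frac12<a<1$, the pair $(a-\varepsilon,b-\varepsilon)$ is admissible for small $\varepsilon$. To see this, take $l\ge1/(2t)$.

**Theorem 1.** *Let $K$ be any number field, $r$ any integer, $(a,b)$ an admissible pair, and $A>0$. The following hold uniformly for $x\ge3$ and boxes of type $(a,b)$ at $x$.*

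1. *If $r\neq0$, there is a constant $C_2'=C_2'(K,r)$ such that*
$$\mathbb E\,\pi_E^{r,2}(x)=C_2\log\log x+C_2'+O\big((\log x)^{-A}\big).$$
2. *For every $r$,*
$$\mathbb E\,\pi_E^{r,1}(x)=C_1\int_2^x\frac{dy}{\sqrt y\log y}+O\big(\sqrt x(\log x)^{-A}\big).$$
3. *If $f\ge3$, or if $f=2$ and $r=0$, then $\mathbb E\,\pi_E^{r,f}(x)=O(1)$.*

*The constants $C_f=C_f(K,r)$ are given by (5.1). They are positive exactly when $K$ has infinitely many primes of degree $f$.*

Part 1 removes from [JS2] the unproved hypothesis, the Galois assumption and the parity condition. It shortens the sides from $x^{1/2}$ to $x^{81/(112n)+\varepsilon}$, and it sharpens the error term.

Part 2 is new even over $\mathbb Q$, since all three volume exponents in the table are below $3/2$. It does not cover the very lopsided boxes allowed in [B2] and [JS1].

Singular equations form a proportion $O(x^{-1/2})$ of the box, so deleting them changes none of the statements.

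**Theorem 2.** *Let $r\ne0$ and $C_2>0$, and let $(a,b)$ be admissible. Choose $E$ uniformly from a box of type $(a,b)$ at $x$. As $x\to\infty$,*
$$\frac{\pi_E^{r,2}(x)-C_2\log\log x}{\sqrt{C_2\log\log x}}$$
*converges in distribution to a standard normal variable.*

### Method

About $q^{1/2}$ isomorphism classes of curves over $\mathbb F_q$ have trace $r$. Poisson summation and Weil's bound count their equations in boxes of volume above $q^{3/2}$. To go further, we merge the sum over these classes with one of the two dual variables. This creates a variable longer than $q^{1/2}$, and we apply Hölder's inequality in it.

This use of Hölder's inequality goes back to Davenport–Erdős and Karatsuba. For trilinear sums of trace functions over intervals it appears in [FKMS]. The two inputs are a multiplicative energy bound (§2) and a moment bound (§3).

The class number average (§5) is evaluated by truncating $L(1,\chi)$ very early, in the spirit of [DKS]. We bound the truncation error over all integers instead of primes, so no Barban–Davenport–Halberstam estimate is needed.

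Implied constants may depend on $K$, the basis, $r,a,b,l,A,\varepsilon$ and other fixed auxiliary parameters. Throughout, $\mathfrak p$ lies over $p$, $q=\mathrm{Nm}\,\mathfrak p$, and $\mathbb F_q=\mathcal O/\mathfrak p$.

## 2. Lattice points and multiplicative energy

For $\alpha\in K\otimes\mathbb R$ let $\|\alpha\|$ be the largest absolute value of its $n$ conjugates. For $N\ge1$ put
$$B(N)=\{\alpha\in\mathcal O\setminus\{0\}:\|\alpha\|^n\le N\}.$$
Then $|B(N)|\asymp N$ and $B(N)B(N')\subset B(NN')$. A nonzero element of an ideal $\mathfrak a$ satisfies $\|\alpha\|^n\ge\mathrm{Nm}\,\mathfrak a$.

We have the *divisor bound*: any element has $O(N^\varepsilon)$ factorizations into two elements of $B(N)$. Indeed there are $O(N^\varepsilon)$ choices for the ideal generated by the first factor. By the unit theorem, each ideal has $O((\log 2N)^n)$ generators in $B(N)$.

Let $\mathcal B$ have type $(a,b)$ at $x$, with $a,b>\frac12$. Covering by cubes, and using the spacing of the points of $\mathfrak a$, gives
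$$\mathbb P(\alpha\in\mathfrak a)+\mathbb P(\beta\in\mathfrak a)\ll(\mathrm{Nm}\,\mathfrak a)^{-1}+x^{-\min(a,b)}.\tag{2.1}$$
A function $F$ on $(\mathcal O/\mathfrak a)^2$ has period $\mathrm{Nm}\,\mathfrak a$ in each coordinate. So if $|F|\le1$ and $F$ has mean $\overline F$, then
$$\mathbb E F=\overline F+O\big(x^{-1/(2n)}\,\mathrm{Nm}\,\mathfrak a\big).\tag{2.2}$$

**Lemma 3.** *Let $J\subset\mathbb F_q^\times$ with $|J|\le q^{1/2}$. Let $\mathcal E(N)$ be the number of solutions of $uk=u'k'$ in $\mathbb F_q$ with $u,u'\in J$ and $k,k'\in B(N)\setminus\mathfrak p$. If $N=q^s$ with $\frac14\le s\le\frac12$, then*
$$\mathcal E(N)\ll q^{1/2+\gamma(s)+\varepsilon}N.$$

For $K=\mathbb Q$, the intermediate bound (2.5) below is due to Banks and Shparlinski [BS], following ideas of Heath-Brown. We give a lattice proof valid in every number field.

*Proof.* By orthogonality of multiplicative characters,
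$$\mathcal E(N)=\frac1{q-1}\sum_\chi\Big|\sum_{u\in J}\chi(u)\Big|^2\Big|\sum_{k\in B(N)\setminus\mathfrak p}\chi(k)\Big|^2.$$
By Cauchy–Schwarz, $\mathcal E(N)^2$ is at most $|J|$ times the number of solutions of $uk_1k_2=u'k_3k_4$. The divisor bound therefore gives
$$\mathcal E(N)^2\ll q^{1/2+\varepsilon}\mathcal E(N^2)\qquad(1\le N\le q).\tag{2.3}$$

For $\rho\in\mathbb F_q^\times$ let $R_\rho(N)$ count the pairs $k,k'\in B(N)\setminus\mathfrak p$ with $k\equiv\rho k'$. These pairs lie in the lattice
$$\Lambda=\{(k,k')\in\mathcal O^2:k\equiv\rho k'\bmod\mathfrak p\},$$
which has index $q$ in $\mathcal O^2$. Let $\mu_1\le\dots\le\mu_{2n}$ be its successive minima for the norm $\max(\|k\|,\|k'\|)$.

The lattice $\Lambda$ is an $\mathcal O$-module. Also, any $n+1$ vectors independent over $\mathbb Q$ include two that are independent over $K$. Multiplying by the integral basis therefore gives $\mu_n\ll\mu_1$ and $\mu_{2n}\ll\mu_{n+1}$. By Minkowski's second theorem, $\mu_1^n\mu_{n+1}^n\gg q$. With $y=\mu_1^n$, it follows that
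$$R_\rho(N)\ll\prod_{i=1}^{2n}\Big(1+\frac{N^{1/n}}{\mu_i}\Big)\ll1+\frac Ny+\frac{N^2}q.$$

Let $1\le Y\le N$ with $Y<q$. Suppose $y\le Y$. The multiples of a shortest vector by elements of $B(Y/y)$ are all counted by $R_\rho(Y)$. Indeed, if one coordinate of such a vector lay in $\mathfrak p$, then both would, and both would vanish because $Y<q$. Thus $R_\rho(Y)\gg Y/y$. So, whether or not $y\le Y$,
$$R_\rho(N)\ll\frac NY\big(R_\rho(Y)+1\big)+\frac{N^2}q.$$
Summing this with $\rho=u'/u$ over $u,u'\in J$ gives
$$\mathcal E(N)\ll\frac NY\big(\mathcal E(Y)+q\big)+N^2.\tag{2.4}$$

Take $Y=q^{3/8}$. By (2.3), and by (2.4) with $N=Y^2$,
$$\mathcal E(Y)^2\ll q^\varepsilon\big(q^{7/8}\mathcal E(Y)+q^2\big).$$
Hence $\mathcal E(Y)\ll q^{1+\varepsilon}$, and (2.4) becomes
$$\mathcal E(N)\ll q^{5/8+\varepsilon}N+N^2\qquad(N\ge q^{3/8}).\tag{2.5}$$
This proves the lemma for $\frac38\le s\le\frac12$. For $\frac14\le s\le\frac38$, apply (2.5) to $N^2$ and use (2.3). This gives $\mathcal E(N)\ll q^{1/2+\varepsilon}N(q^{1/16}+q^{s-1/4})$, as required. ∎

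## 3. Moments of an exponential sum

Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, and put
$$T(u,v)=\sum_{w\in\mathbb F_q}\psi(uw^4+vw^6).$$

**Lemma 4.** *Suppose $p$ exceeds a suitable absolute constant. Let $(c_k)_{k\in\mathbb F_q^\times}$ satisfy $|c_k|\le1$ and have at most $N$ nonzero terms. Then for each fixed $l\ge1$,*
$$\sum_{y\in\mathbb F_q^\times}\Big|\sum_kc_kT(y,k)\Big|^{2l}\ll q^l\big(qN^l+q^{1/2}N^{2l}\big).$$
*The same holds with $T(k,y)$ in place of $T(y,k)$.*

The proof follows the Goursat–Kolchin–Ribet method of Katz [K, §1.8], as used in [FKM].

*Proof.* Let $g(w)=w^2+w^3$. Let $\chi_1$ be the constant function $1$ on $\mathbb F_q$, and let $\chi_2$ be the quadratic character. Put
$$G_i(z)=q^{-1/2}\sum_{w\in\mathbb F_q}\chi_i(w)\psi(zg(w)).$$
We have $T(u,v)=\sum_w(1+\chi_2(w))\psi(uw^2+vw^3)$. For $uv\ne0$, the substitution $w\mapsto uw/v$ gives
$$T(u,v)=q^{1/2}\big(G_1(u^3/v^2)+\chi_2(uv)G_2(u^3/v^2)\big).$$
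Squaring and cubing have bounded fibres. It therefore suffices to prove, for $G=G_1$ or $G_2$ and for coefficients as in the lemma, that
$$\sum_{z\ne0}\Big|\sum_kc_kG(zk)\Big|^{2l}\ll qN^l+q^{1/2}N^{2l}.\tag{3.1}$$

*Step 1: the sheaf.* We use the following standard properties of the $\ell$-adic Fourier transform ([L]; [K, §§7.3–7.5]). Let $\mathcal G$ be a middle extension sheaf on $\mathbb A^1$ that is pure of weight $0$, geometrically irreducible and nonconstant, and tame everywhere on $\mathbb P^1$. Then:

- its Fourier transform is lisse on $\mathbb G_m$, geometrically irreducible, pure of weight $1$, and tame at $0$;
- the wild inertia group $P_\infty$ acts on the transform as $\bigoplus_y\mathcal L_{\psi(yz)}^{\oplus d_y}$, where $d_y$ is the codimension of the inertia invariants of $\mathcal G$ at $y\in\mathbb A^1$.

For $G_1$ take $\mathcal G=g_*\overline{\mathbb Q}_\ell/\overline{\mathbb Q}_\ell$. For $G_2$ take $\mathcal G=g_*\mathcal L_{\chi_2}$. Both have finite monodromy and are tame, since $p>3$. We have
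$$g(w)=w^2(w+1),\qquad g(w)-c=(w+\tfrac23)^2(w-\tfrac13),\qquad\text{where }c=\tfrac4{27}.$$
So the ramified points and the eigenvalues of local monodromy are as follows.

| | at $0$ | at $c$ | at $\infty$ |
|---|---|---|---|
| $G_1$ | $1,-1$ | $1,-1$ | the primitive cube roots of $1$ |
| $G_2$ | $1,i,-i$ | $1,1,-1$ | the cube roots of $-1$ |

Exactly one geometrically irreducible constituent of $\mathcal G$ is ramified at $c$. Any other would be lisse and tame on $\mathbb G_m$. It would then have rank one, with mutually inverse eigenvalues at $0$ and $\infty$. The table excludes this, so $\mathcal G$ is geometrically irreducible.

After a Tate twist we obtain a geometrically irreducible lisse sheaf $\mathcal F$ on $\mathbb G_m$ with trace function $-G$. It is pure of weight $0$, has rank $d\in\{2,3\}$, and is tame at $0$. Moreover
$$\mathcal F|_{P_\infty}\cong\mathcal L_{\psi(cz)}\oplus\mathbf 1^{\oplus(d-1)}.\tag{3.2}$$
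In particular $|G(z)|\le3$ for $z\neq0$.

*Step 2: its monodromy.* Let $\Gamma$ be the geometric monodromy group of $\mathcal F$. Suppose $\Gamma$ is finite. By Jordan's theorem it has an abelian normal subgroup $\Delta$ of absolutely bounded index. For large $p$ this index is prime to $p$. Then $\Delta$ contains the image of $P_\infty$. Also $\Gamma/\Delta$ is a tame quotient of the geometric fundamental group of $\mathbb G_m$, so it is generated by the image of the inertia group $I_\infty$.

The line on which $P_\infty$ acts nontrivially is stable under $\Delta$, which is abelian. It is also stable under $I_\infty$, which normalizes $P_\infty$. So it is stable under $\Gamma$, contradicting irreducibility.

Thus $\Gamma$ is infinite. By Deligne [D, 1.3.9 and 3.4.1], its identity component is semisimple. Since $d$ is prime, Clifford's theorem shows that the identity component acts either irreducibly or through characters. The second case is impossible for a nontrivial connected semisimple group. Hence $\mathfrak g=\operatorname{Lie}\Gamma$ acts irreducibly, and it is simple, again because $d$ is prime.

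By (3.2), every nontrivial character of $P_\infty$ on $\mathfrak g\subset\operatorname{End}\mathcal F$ is one of $\mathcal L_{\psi(\pm cz)}$. At least one of these occurs. Otherwise Schur's lemma would force $P_\infty$ to act on $\mathcal F$ by scalars.

*Step 3: sums of products.* Let $k_1,\dots,k_{2l}\in\mathbb F_q^\times$. Suppose that some index $i$ satisfies $k_i\ne\pm k_j$ for all $j\ne i$. Let $V_j$ be the pullback of $\mathcal F$ by $z\mapsto k_jz$ for $j\le l$, and the dual of this pullback for $j>l$.

The Lie algebra $\mathfrak h$ of the geometric monodromy group of $\bigoplus V_j$ is semisimple, by the same theorem of Deligne. It surjects onto the simple monodromy Lie algebra $\mathfrak g_j$ of each $V_j$. So exactly one simple ideal $\mathfrak h_j$ of $\mathfrak h$ acts nontrivially on $V_j$. The projection $\mathfrak h_j\to\mathfrak g_j$ is an isomorphism of representations of the geometric fundamental group.

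If $\mathfrak h_i=\mathfrak h_j$, then $\mathfrak g_i$ and $\mathfrak g_j$ share a nontrivial character of $P_\infty$. By Step 2 this forces $k_i=\pm k_j$. Hence $\mathfrak h_i$ acts trivially on every $V_j$ with $j\ne i$. It acts irreducibly and nontrivially on $V_i$. Therefore $V=\bigotimes V_j$ has no geometric coinvariants, and $H^2_c(\mathbb G_m,V)=0$.

The sheaf $V$ is tame at $0$ and has slopes at most $1$ at $\infty$. The Euler characteristic formula gives $\dim H_c^1(\mathbb G_m,V)\le3^{2l}$. By [D, 3.3.1],
$$\Big|\sum_{z\ne0}\prod_{j=1}^lG(zk_j)\overline{G(zk_{l+j})}\Big|\le3^{2l}q^{1/2}.$$

Now expand the left side of (3.1). Only $O(N^l)$ tuples from the support have no index $i$ as above, and each of these contributes $O(q)$. This proves (3.1). ∎

## 4. Isomorphism classes in a small box

Let $p>3$. The group $\mathbb F_q^\times$ acts on $(\mathbb F_q^\times)^2$ by $w\cdot(u,v)=(w^4u,w^6v)$, with stabilizers $\{\pm1\}$. Two nonsingular pairs lie in one orbit exactly when they define isomorphic curves over $\mathbb F_q$.

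**Proposition 5.** *Let $(a,b)$ be admissible. There is $\delta>0$ with the following property. If $\mathcal B$ has type $(a,b)$ at $q$, and $S\subset(\mathbb F_q^\times)^2$ is any union of $M$ orbits, then*
$$\mathbb P\big((\alpha,\beta)\bmod\mathfrak p\in S\big)=\frac{|S|}{q^2}+O\big((1+Mq^{-1/2})\,q^{-1/2-\delta}\big).$$

*Proof.* By splitting $S$ we may assume $M\le q^{1/2}$. We may also assume that $q$ is large, and then so is $p\ge q^{1/n}$. Fix a small $\eta>0$ and put
$$N_1=q^{1-a+2n\eta},\qquad N_2=q^{1-b+2n\eta}.$$
In this proof write $\max(N_1,N_2)=q^s$ and $\min(N_1,N_2)=q^t$. For $\eta$ small enough, $\frac14\le s\le\frac12-\eta$, and (1.1) still holds for these $s,t$.

*Smoothing.* Normalize Lebesgue measure on $K\otimes\mathbb R$ so that $\mathcal O$ has covolume $1$. Define Fourier transforms using $e(\operatorname{Tr}\xi y)$, where $e(z)=e^{2\pi iz}$.

Consider the real box formed by the unit cubes centred at the points of $\mathcal B_i$. Lengthen or shorten each of its sides, of length $L$ say, by $2Lq^{-\eta}$. Then convolve in each coordinate with a bump function at scale $Lq^{-\eta}$. This gives smooth compactly supported functions with $0\le W_i^-\le1_{\mathcal B_i}\le W_i^+$ on $\mathcal O$. For every $C$ they satisfy
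$$\widehat{W_1^\pm}(0)=|\mathcal B_1|(1+O(q^{-\eta})),\qquad \widehat{W_1^\pm}(\xi)\ll_C|\mathcal B_1|\big(1+q^{a/n-\eta}\|\xi\|\big)^{-C},$$
and likewise for $W_2^\pm$ with $b$ in place of $a$. Since $|S|/q^2\le q^{-1/2}$, it suffices to prove the estimate for
$$\Pi=\frac1{\widehat W_1(0)\widehat W_2(0)}\sum_{(\alpha,\beta)\bmod\mathfrak p\,\in S}W_1(\alpha)W_2(\beta),\qquad W_i=W_i^\pm.$$

*Poisson summation.* Let $\mathfrak d$ be the different, so that the lattice dual to $\mathfrak p$ is $(\mathfrak{pd})^{-1}$. By Minkowski's theorem there is a nonzero $\varpi\in\mathfrak{pd}$ with $\|\varpi\|^n\ll q$. Then $(\varpi)=\mathfrak{pda}$ with $\mathrm{Nm}\,\mathfrak a\ll1$. In particular $\mathfrak a$ is prime to $\mathfrak p$, and $(\mathfrak{pd})^{-1}=\varpi^{-1}\mathfrak a$.

The map $h\mapsto e(\operatorname{Tr}(h/\varpi))$ is a nontrivial character $\psi$ of $\mathfrak a/\mathfrak{ap}=\mathbb F_q$. Poisson summation gives
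$$\frac1{\widehat W_1(0)}\sum_{\alpha\equiv u\ (\mathfrak p)}W_1(\alpha)=\frac1q\sum_{h\in\mathfrak a}c_h\psi(hu),\qquad c_h=\frac{\widehat W_1(h/\varpi)}{\widehat W_1(0)}.$$
Here $c_0=1$ and $|c_h|\le1$. The sum of $|c_h|$ over $\|h\|^n>N_1$ is $O(q^{-10})$. Set $c_h=0$ for $h\notin\mathfrak a$, and define $d_k$ from $W_2$ in the same way.

Let $\mathcal R$ be a set of representatives for the orbits in $S$. Summing over each orbit gives
$$\Pi=\frac{|S|}{q^2}+\frac1{2q^2}\sum_{(u,v)\in\mathcal R}\ \sum_{\substack{h\in B(N_1)\cup\{0\},\ k\in B(N_2)\cup\{0\}\\(h,k)\ne(0,0)}}c_hd_k\big(T(uh,vk)-1\big)+O(q^{-8}).$$
Reduction modulo $\mathfrak p$ is injective on $B(N_i)\cup\{0\}$. By Weil's bound, $T(uh,vk)\ll q^{1/2}$ in this sum. So the terms with $hk=0$ contribute $O((N_1+N_2)/q)$. The constants $-1$ contribute $O(N_1N_2q^{-3/2})$. Both amounts are $O(q^{-1/2-\eta})$. It remains to show that
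$$\Sigma=\sum_{(u,v)\in\mathcal R}\ \sum_{h\in B(N_1)}\ \sum_{k\in B(N_2)}c_hd_kT(uh,vk)\ll q^{3/2-\delta}.$$

*The trilinear sum.* Suppose that $N_1\ge N_2$. Choose $\mathcal R$ so that $v$ lies in a fixed set of representatives for $\mathbb F_q^\times$ modulo sixth powers. Then $v$ takes at most six values. Fix one of them, and put
$$J=\{u:(u,v)\in\mathcal R\},\qquad \lambda(y)=\#\{(u,h)\in J\times B(N_1):uh=y\}.$$
We have $\sum\lambda(y)\ll q^{1/2+s}$. By Lemma 3, $\sum\lambda(y)^2\ll q^{1/2+s+\gamma(s)+\varepsilon}$. By Hölder's inequality and Lemma 4, the contribution of this $v$ to $|\Sigma|$ is at most
$$\begin{aligned}
&\Big(\sum_y\lambda(y)\Big)^{1-\frac1l}\Big(\sum_y\lambda(y)^2\Big)^{\frac1{2l}}\Big(\sum_{y\ne0}\Big|\sum_{k\in B(N_2)}d_kT(y,vk)\Big|^{2l}\Big)^{\frac1{2l}}\\
&\qquad\ll q^{\,1+s+t-\frac1{2l}\left(s-\gamma(s)-\max\{0,\frac12-lt\}\right)+\varepsilon}.
\end{aligned}$$
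By (1.1), the exponent is less than $3/2$ when $\varepsilon$ is small.

If $N_2>N_1$, choose $u$ from representatives modulo fourth powers instead. Then merge $v$ with $k$ and use the second form of Lemma 4. ∎

## 5. The average of the class numbers

In this section $f\in\{1,2\}$, and $r\ne0$ if $f=2$. Put $D(u)=r^2-4u^f$.

Let $c_{k,m}(D)$ be the Kronecker symbol $\big(\frac{D/k^2}m\big)$ if $D/k^2$ is an integer congruent to $0$ or $1$ modulo $4$. Let it be $0$ otherwise. It depends only on $D$ modulo $4k^2m$, so it is also defined for $D\in\widehat{\mathbb Z}$. For a negative discriminant $D$ put
$$\mathscr L(D)=\sum_{k\ge1}\frac1k\sum_{m\ge1}\frac{c_{k,m}(D)}m.$$
By the class number formula, the Hurwitz–Kronecker class number $H(D)=\sum_kh(D/k^2)/w(D/k^2)$ equals $\sqrt{|D|}\,\mathscr L(D)/(2\pi)$. The local factors of $\mathscr L$ are
$$\mathscr L_\ell(D)=\sum_i\ell^{-i}\Big(1-\frac1\ell\Big(\frac{D/\ell^{2i}}\ell\Big)\Big)^{-1}.$$
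The sum is over $i\ge0$ with $\ell^{2i}\mid D$. When $\ell=2$ we also require $D/4^i\equiv0,1\pmod4$.

Let $\widetilde K$ be the Galois closure of $K$, and let $K'$ be the maximal abelian subfield of $\widetilde K$. Choose an even $m_0$ with $K'\subset\mathbb Q(\zeta_{m_0})$. For $u\in\widehat{\mathbb Z}^\times$, consider those $\sigma\in\operatorname{Gal}(\widetilde K/\mathbb Q)$ that agree on $K'$ with $\zeta_{m_0}\mapsto\zeta_{m_0}^u$. Let $\omega(u)$ be their mean number of $f$-cycles on the $n$ embeddings of $K$. Thus $\omega(u)$ depends only on $u$ modulo $m_0$.

With $du$ the Haar probability measure on $\widehat{\mathbb Z}^\times$, define
$$C_f=\frac1\pi\prod_{\ell\nmid m_0}\frac{\ell^2+\ell e_\ell}{\ell^2-1}\int_{\widehat{\mathbb Z}^\times}\omega(u)\prod_{\ell\mid m_0}\mathscr L_\ell(D(u))\,du.\tag{5.1}$$
Here $e_\ell$ is the mean of $\big(\frac{D(u)}\ell\big)$ over $u\in\mathbb F_\ell^\times$. Its values are as follows.

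| | $\ell$ divides $r$ | $\ell$ does not divide $r$ |
|---|---|---|
| $f=1$ | $0$ | $-1/(\ell-1)$ |
| $f=2$ | $\big(\frac{-1}\ell\big)$ | $-\big(1+\big(\frac{-1}\ell\big)\big)/(\ell-1)$ |

The product converges absolutely, and all the local factors are positive. So $C_f>0$ exactly when some $\sigma$ has an $f$-cycle. By Chebotarev's theorem, this means that $K$ has infinitely many primes of degree $f$.

Let $\nu(p)$ be the number of primes of $K$ of degree $f$ above $p$. For all fixed $C,C'$, uniformly for $Q\le(\log T)^C$ and $(v,Q)=1$, we have
$$\sum_{\substack{p\le T\\p\equiv v\ (Q)}}\nu(p)\log p=T\int_{u\equiv v\ (Q)}\omega(u)\,du+O\big(T(\log T)^{-C'}\big).\tag{5.2}$$
This is the Siegel–Walfisz form of Chebotarev's theorem. Indeed, for unramified $p$, the number $\nu(p)$ is the number of $f$-cycles of Frobenius. Artin induction and orthogonality reduce the sum to prime sums of ray class characters of subfields of $\widetilde K$, with conductors of norm $\ll Q^{O(1)}$. The Siegel–Walfisz theorem for a fixed number field [M] applies to these. The density has the stated form because $\widetilde K\cap\mathbb Q^{\rm ab}=K'$.

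**Proposition 6.** *For every $A>0$,*
$$\sum_{r^2<p\le T}\nu(p)\mathscr L(D(p))\log p=\pi C_fT+O\big(T(\log T)^{-A}\big).$$

*Proof.* Put $R=m_0\max(1,|r|)$. The polynomial $D$ is separable, so it has $O(k^\varepsilon)$ roots modulo $k$.

*Step 1: character sums.* Given $k$, let $w^\flat$ be the product of the primes $\ell\nmid Rk$ that divide $w$ exactly once. Then $w/w^\flat$ is a squarefull number times a divisor of $Rk$. Hence
$$\sum_{w\le W}(w^\flat)^{-1/2}\ll(kW)^\varepsilon W^{1/2}.\tag{5.3}$$

We have
$$c_{k,w}(D)=c_{k,w/w^\flat}(D)\Big(\frac D{w^\flat}\Big),$$
and the two factors have coprime periods. For $\ell\nmid R$ and every $j$, Weil's bound gives
$$\Big|\sum_{u\bmod\ell}\Big(\frac{D(u)}\ell\Big)e(ju/\ell)\Big|\le2\sqrt\ell.$$
So all normalized Fourier coefficients of $u\mapsto c_{k,w}(D(u))$ modulo $4k^2w$ are $\ll w^\varepsilon(w^\flat)^{-1/2}$. Completing the sum gives
$$\sum_{1\le u\le T}c_{k,w}(D(u))\ll(kw)^\varepsilon(T+k^2w)(w^\flat)^{-1/2}.\tag{5.4}$$
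The first factor above vanishes unless $k\mid D(u)$. So the same factorization also gives
$$I(k,w):=\int_{\widehat{\mathbb Z}^\times}\omega(u)c_{k,w}(D(u))\,du\ll(kw)^\varepsilon k^{-1}(w^\flat)^{-1/2}.\tag{5.5}$$

*Step 2: truncation.* Put $U=(\log T)^{3A+6}$ and $\mathscr L^U(D)=\sum_{k,m\le U}c_{k,m}(D)/(km)$. We claim that, with $u$ running over all integers in the range,
$$\sum_{r^2<u\le T}\big|\mathscr L(D(u))-\mathscr L^U(D(u))\big|\ll TU^{-1/3}\log T.\tag{5.6}$$
There are three ranges to consider.

First let $k>U$. Only $k\le2T$ can occur. The sum over $m$ is $O(\log T)$, and it vanishes for all but $O(Tk^{\varepsilon-1})$ values of $u$. This range contributes $O(TU^{\varepsilon-1}\log T)$.

Next let $k\le U$ and $m>T^{4/5}$. For a negative discriminant $d$, Burgess's bound [Bu] gives $\sum_{m\le y}\big(\frac dm\big)\ll y^{1/2}|d|^{3/16+\varepsilon}$. Here $|d|\le4T^2$. By partial summation, this range contributes $O(T^{1-1/40+\varepsilon})$.

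Finally let $k\le U$ and $U<m\le T^{4/5}$. Split the range of $m$ into $O(\log T)$ intervals $\mathcal I\subset(M,2M]$ with $U\le M\le T^{4/5}$. Since $c_{k,m}c_{k,m'}=c_{k,mm'}$, the bounds (5.3) and (5.4) give
$$\sum_{1\le u\le T}\Big|\sum_{m\in\mathcal I}\frac{c_{k,m}(D(u))}m\Big|^2\ll(kM)^\varepsilon\Big(\frac TM+k^2M\Big)\ll TU^{2\varepsilon-1}.$$
By Cauchy–Schwarz, this range contributes $O(TU^{2\varepsilon-1/2}\log T)$. This proves (5.6).

*Step 3: the main term.* Since $0\le\nu(p)\le n$, (5.6) lets us replace $\mathscr L$ by $\mathscr L^U$ in the proposition. For each $k,m\le U$, apply (5.2) to the reduced classes modulo $4k^2m$. The sum becomes
$$T\sum_{k,m\le U}\frac{I(k,m)}{km}+O\big(T(\log T)^{-A}\big).$$
By (5.3) and (5.5), the full series $\sum_{k,m}I(k,m)/(km)$ converges absolutely. The omitted terms total $O(U^{-1/3})$.

To evaluate the series, restrict $k$ and $m$ to integers with no prime factor above $y$, and let $y\to\infty$. By multiplicativity and the Chinese remainder theorem, its value is
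$$\int\omega(u)\prod_{\ell\mid m_0}\mathscr L_\ell(D(u))\,du\ \cdot\ \prod_{\ell\nmid m_0}\int\mathscr L_\ell(D(u))\,du.$$

Let $\ell$ be odd. For $D\in\mathbb Z_\ell^\times$ we have $\mathscr L_\ell(D)=\big(\ell^2+\ell\big(\frac D\ell\big)\big)/(\ell^2-1)$. Let $\mu$ be the mean of $\mathscr L_\ell$ on $\ell\mathbb Z_\ell$. Separating the term $i=0$ gives
$$\mu=1+\frac1{\ell^2}\Big(\frac{\ell-1}\ell\cdot\frac{\ell^2}{\ell^2-1}+\frac\mu\ell\Big),\qquad\text{so}\qquad\mu=\frac{\ell^2}{\ell^2-1}.$$
For units $u$ the derivative $D'(u)$ is a unit. So $D$ maps each unit residue class modulo $\ell$ onto a residue class, preserving measure. Therefore
$$\int\mathscr L_\ell(D(u))\,du=\frac{\ell^2+\ell e_\ell}{\ell^2-1},$$
and the series equals $\pi C_f$. ∎

## 6. Proofs of the theorems

Let $\mathfrak p\nmid6$. We use two indicator functions of $(\alpha,\beta)$:

- $Y_{\mathfrak p}=1$ if $E$ has good reduction at $\mathfrak p$ with trace $r$;
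- $X_{\mathfrak p}=1$ if the given equation is nonsingular modulo $\mathfrak p$ and has trace $r$.

Then $X_{\mathfrak p}\le Y_{\mathfrak p}$, with equality unless $\mathfrak p^4\mid\alpha$ and $\mathfrak p^6\mid\beta$. Let $\rho_{\mathfrak p}$ be the mean of $X_{\mathfrak p}$ over $\mathbb F_q^2$.

We use the following consequences of the theorems of Deuring and Schoof ([S, Theorem 4.6]; see [JS1, JS2] for the weighted count).

- There are $O(q^{1/2+\varepsilon})$ isomorphism classes over $\mathbb F_q$ with trace $r$. Hence $\rho_{\mathfrak p}\ll q^{-1/2+\varepsilon}$.
- If $f=2$ and $r=0$, there are $O(1)$ such classes. Hence $\rho_{\mathfrak p}\ll1/q$.
- In the cases considered in §5, for $p>r^2$,
$$\rho_{\mathfrak p}=\frac{q-1}{q^2}H(r^2-4q)=\frac{\mathscr L(r^2-4q)}{\pi\sqrt q}+O(q^{-1}).\tag{6.1}$$

Let $\mathcal B$ have type $(a,b)$ at $x$. Then it has type $(a,b)$ at every $q\le x$. Apply Proposition 5 to the set of pairs in $(\mathbb F_q^\times)^2$ that define curves of trace $r$. Use (2.1) for the pairs with $\mathfrak p\mid\alpha\beta$. After decreasing $\delta$, which we take below $\frac12$, we obtain
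$$\mathbb E\,Y_{\mathfrak p}=\rho_{\mathfrak p}+O(q^{-1/2-\delta})\qquad(q\le x).\tag{6.2}$$

### Proof of Theorem 1

*Part 3.* Sum (6.2) over the primes of degree $f$. In the stated cases the main terms and the error terms both form convergent series.

*Part 2.* Over primes of degree one, the errors in (6.1) and (6.2) total $O(x^{1/2-\delta})$. The main terms sum to
$$\frac1\pi\sum_{r^2<p\le x}\frac{\nu(p)\mathscr L(r^2-4p)}{\sqrt p}+O(1).$$
Now apply Proposition 6 and partial summation.

*Part 1.* To obtain the constant term we treat small primes more precisely. Let $\rho_{\mathfrak p}^*$ be the Haar measure of the set $\{Y_{\mathfrak p}=1\}$ in $\mathcal O_{\mathfrak p}^2$. Then $\rho^*_{\mathfrak p}=\rho_{\mathfrak p}+O(q^{-10})$.

Put $\kappa=1/(30n)$ and suppose $q\le x^\kappa$. Choose $j$ with $x^\kappa<q^j\le x^{2\kappa}$. Unless $\mathfrak p^{4j}\mid\alpha$, a minimal equation at $\mathfrak p$ is reached after fewer than $j$ rescalings. In that case $Y_{\mathfrak p}$ is determined by $(\alpha,\beta)$ modulo $\mathfrak p^{6j}$. So (2.1) and (2.2) give
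$$\mathbb E\,Y_{\mathfrak p}-\rho_{\mathfrak p}^*\ll x^{-4\kappa}+x^{-1/2}+x^{12\kappa-1/(2n)}\ll x^{-3\kappa}.$$
Use this for $q\le x^\kappa$, and use (6.2) for $x^\kappa<q\le x$. Since $q=p^2$, we get
$$\mathbb E\,\pi_E^{r,2}(x)=\sum_{\substack{\deg\mathfrak p=2,\ \mathfrak p\nmid6\\q\le x}}\rho_{\mathfrak p}^*+O(x^{-\kappa\delta}).$$
By (6.1), the sum on the right equals
$$\frac1\pi\sum_{r^2<p\le\sqrt x}\frac{\nu(p)\mathscr L(r^2-4p^2)}p+c_0+O(x^{-1/2}),$$
where $c_0$ depends only on $K$ and $r$. By Proposition 6 and partial summation, this is $C_2\log\log x+C_2'+O((\log x)^{-A})$. ∎

### Proof of Theorem 2

We use Billingsley's form of the method of moments [Bi]. Put $y=x^{1/\log\log x}$. Let $Z=\sum X_{\mathfrak p}$, summed over the degree two primes $\mathfrak p\nmid6$ of norm at most $y$. Let $\widetilde Z$ be the corresponding sum of independent Bernoulli variables with means $\rho_{\mathfrak p}$.

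The sum of $\rho_{\mathfrak p}^2$ over degree two primes converges. So by (6.1) and Proposition 6, the mean and the variance of $\widetilde Z$ are both
$$C_2\log\log y+O(1)=C_2\log\log x+O(\log\log\log x).$$
For each fixed $j\ge3$, the $j$-th cumulant of $\widetilde Z$ is $O(\operatorname{Var}\widetilde Z)$. Hence the standardized moments of $\widetilde Z$ converge to those of the normal law.

Expand $Z^j$ and apply (2.2) and the Chinese remainder theorem to each term. For every fixed $j$ this gives
$$\mathbb E Z^j-\mathbb E\widetilde Z^j\ll_j y^{2j}x^{-1/(2n)}\ll_j x^{-1/(3n)}.$$
So the standardized moments of $Z$ have the same limits. Therefore $(Z-C_2\log\log x)/\sqrt{C_2\log\log x}$ is asymptotically standard normal.

Finally, $\pi_E^{r,2}(x)-Z$ is nonnegative, and by Theorem 1 its mean is $O(\log\log\log x)$. By Markov's inequality it is $o(\sqrt{\log\log x})$ in probability. The theorem follows. ∎

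## References

[B1] S. Baier, *The Lang–Trotter conjecture on average*, J. Ramanujan Math. Soc. 22 (2007); arXiv:math/0609095.

[B2] S. Baier, *A remark on the conjectures of Lang–Trotter and Sato–Tate on average*, arXiv:0708.2535.

[BS] W. Banks, I. Shparlinski, *Congruences with intervals and arbitrary sets*, arXiv:1907.03943.

[Bi] P. Billingsley, *On the central limit theorem for the prime divisor function*, Amer. Math. Monthly 76 (1969).

[Bu] D. A. Burgess, *On character sums and L-series, II*, Proc. London Math. Soc. (3) 13 (1963).

[CFJKP] N. Calkin, B. Faulkner, K. James, M. King, D. Penniston, *Average Frobenius distributions for elliptic curves over abelian extensions*, Acta Arith. 149 (2011).

[D] P. Deligne, *La conjecture de Weil, II*, Publ. Math. IHÉS 52 (1980).

[DKS] C. David, D. Koukoulopoulos, E. Smith, *Sums of Euler products and statistics of elliptic curves*, Math. Ann. 368 (2017); arXiv:1510.05935.

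[DP1] C. David, F. Pappalardi, *Average Frobenius distributions of elliptic curves*, Int. Math. Res. Not. (1999), 165–183.

[DP2] C. David, F. Pappalardi, *Average Frobenius distribution for inerts in $\mathbb Q(i)$*, J. Ramanujan Math. Soc. 19 (2004).

[FKM] É. Fouvry, E. Kowalski, Ph. Michel, *A study in sums of products*, Phil. Trans. R. Soc. A 373 (2015).

[FKMS] É. Fouvry, E. Kowalski, Ph. Michel, W. Sawin, *Bilinear forms with trace functions*, arXiv:2511.09459.

[FM] É. Fouvry, M. R. Murty, *On the distribution of supersingular primes*, Canad. J. Math. 48 (1996), 81–104.

[JS1] K. James, E. Smith, *Average Frobenius distribution for elliptic curves defined over finite Galois extensions of the rationals*, Math. Proc. Cambridge Philos. Soc. 150 (2011), 439–458; arXiv:1210.4603.

[JS2] K. James, E. Smith, *Average Frobenius distribution for the degree two primes of a number field*, Math. Proc. Cambridge Philos. Soc. 154 (2013), 499–525; arXiv:1109.4007.

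[K] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, Princeton, 1990.

[L] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[M] T. Mitsui, *Generalized prime number theorem*, Japan. J. Math. 26 (1956).

[S] R. Schoof, *Nonsingular plane cubic curves over finite fields*, J. Combin. Theory Ser. A 46 (1987).
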